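# A SHORT PROOF OF THE ASYMPTOTIC NORMALITY OF EXTREME VALUE ESTIMATORS ON $C[0,1]$

Claude

*Autonomous unpublished manuscript*

Einmahl and Lin proved that the Hill, moment, location and scale estimators for i.i.d. continuous random functions are jointly asymptotically normal, uniformly on $[0,1]$. We give a short, elementary proof. One chaining bound for unweighted indicators, rescaled over dyadic blocks, yields the convergence of the weighted tail empirical process. One doubling identity controls the bias. The oscillation condition is needed only in its weakest form, $\beta=0$. An example shows that the boundary case $\rho=-\infty$ of the second-order condition requires a convention, which we make explicit.

**1. Introduction.** Extreme value theory in $C[0,1]$ rests on the description of max-stable processes by Giné, Hahn and Vatan [11] and on the work of de Haan and Lin on domains of attraction [3] and consistent estimation [4]; see also [2], Chapters 9 and 10. The limit distribution of the marginal estimators was found by Einmahl and Lin [9], Theorem 2.3. Drees, de Haan and Turkman [7] carried such results over to discretely sampled processes. Einmahl and Segers [10] treated unweighted multivariate tail empirical processes on compact metric spaces. Related central limit theorems, without an increasing threshold, are due to Kuelbs, Kurtz and Zinn [12] and, with weights, to Yang [16].

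The proof in [9] first applies a bracketing central limit theorem for triangular arrays to an unbounded class of weighted indicators. This requires total boundedness in the covariance semimetric, a Lindeberg condition for the envelope and estimates for weighted brackets. The passage to the estimators then uses a uniform second-order inequality, whose proof is referred to the univariate literature. It also uses expansions of auxiliary functions at a random threshold, and the consistency theorem and two lemmas of [4].

Our aim is to prove the theorem without these inputs. There are three simplifications.

1. We chain only unweighted indicators, on one fixed square. The bound is uniform in the threshold, so the weight is handled by summing a geometric series.
2. We obtain a sufficient bound for the second-order remainder by induction, doubling the argument at each step.
3. We normalize the log-excesses at the deterministic level $n/k$. No auxiliary function is then evaluated at a random point, and no preliminary consistency result is needed.

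The individual devices are classical. Chaining that ends with a bracket goes back to Dudley [8], dyadic blocks are standard for weighted empirical processes [13], and the inversion step is in the spirit of Vervaat [15]. The doubling argument follows the usual proof of Potter's bounds [1] and the functional equations of de Haan and Stadtmüller [5]. Estimate (20) below is an unweighted form of the bracket estimate in [9], and we also follow [9] in writing sums over order statistics as integrals.

We now fix the setting. Let $\xi_1,\xi_2,\ldots$ be i.i.d. random elements of $C[0,1]$ with marginal distribution functions $F_t$, and put $U_t(v)=F_t^{\leftarrow}(1-1/v)$. Assume that

$$\inf_{0\le t\le1}\xi_1(t)>0\quad\text{almost surely},\tag{1}$$

$$\text{each }F_t\text{ is continuous, and strictly increasing on its support},\tag{2}$$

and that, for positive functions $a_t$, with $a_t(n)$ and $U_t(n)$ continuous in $t$,

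$$\Big(\max_{i\le n}\xi_i(t)-U_t(n)\Big)\Big/a_t(n)\quad\text{converges weakly in }C[0,1],\tag{3}$$

the limit having marginals $\exp(-(1+\gamma(t)x)^{-1/\gamma(t)})$.

The variables $\zeta_i(t)=1/(1-F_t(\xi_i(t)))$ are standard Pareto. The following facts from [3] (see Theorem 2.8 there) belong to the setting of [9] and are needed to state its theorem. The functions $\gamma$ and $\zeta_i$ are continuous. As $u\to\infty$, the measures $uP\{\zeta_1/u\in\cdot\}$ converge weakly on each set $\{f:\sup f\ge c\}$, $c>0$, to a measure $\nu$ that is finite on these sets and homogeneous of order $-1$. With $C_{t,x}=\{f\in C[0,1]:f(t)\ge x\}$, we use this convergence only through

$$\sup_{u>0}\,uP\Big\{\sup_t\zeta_1(t)\ge u\Big\}<\infty,\tag{4}$$

$$\lim_{u\to\infty}uP\{\zeta_1(t)\ge ux,\ \zeta_1(s)\ge uy\}=\nu(C_{t,x}\cap C_{s,y}).\tag{5}$$

Let $k=k(n)\in\{1,\ldots,n-1\}$ satisfy

$$k\to\infty,\qquad k/n\to0.\tag{6}$$

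Write $\xi_{1,n}(t)\le\cdots\le\xi_{n,n}(t)$ for the order statistics at $t$, and likewise $\zeta_{i,n}(t)$. Put $\gamma^+=\gamma\vee0$, $\gamma^-=\gamma\wedge0$ and

$$M_n^{(r)}(t)=\frac1k\sum_{i=0}^{k-1}\big(\log\xi_{n-i,n}(t)-\log\xi_{n-k,n}(t)\big)^r,\qquad r=1,2.$$

The estimators, taken from [6], are

$$\hat\gamma_n^+=M_n^{(1)},\qquad \hat\gamma_n^-=1-\frac12\Big(1-\frac{(M_n^{(1)})^2}{M_n^{(2)}}\Big)^{-1},\qquad \hat\gamma_n=\hat\gamma_n^++\hat\gamma_n^-,$$

$$\hat U_t(n/k)=\xi_{n-k,n}(t),\qquad \hat a_t(n/k)=\xi_{n-k,n}(t)\,\hat\gamma_n^+(t)\,(1-\hat\gamma_n^-(t)).$$

Section 2 contains the statements and the example, and Section 3 the proofs.

**2. Main results.** We begin with the tail empirical process. Set

$$N_n(t,x)=\frac1k\sum_{i=1}^n\mathbb 1_{\{\zeta_i(t)\ge xn/k\}},\qquad w_n(t,x)=\sqrt k\Big(N_n(t,x)-\frac1x\Big).$$

Let $W$ be a centered Gaussian process with $EW(t,x)W(s,y)=\nu(C_{t,x}\cap C_{s,y})$. In [9], $W(t,x)$ is written $W(C_{t,x})$. Define

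$$E_{s,\delta}=\big\{f\ge0:\ |f(t)-f(s)|\le K(\log(1/\delta))^{-3}f(s)\text{ for all }t\in[s,s+\delta]\big\}.$$

The oscillation condition is that, for some $K,c_1,\delta_0>0$ and $v_0\ge1$,

$$P\Big\{\zeta_1\notin E_{s,\delta}\ \Big|\ \sup_{t\in[s,s+\delta]}\zeta_1(t)\ge v\Big\}\le c_1\big(\log(1/\delta)\big)^{-2}\tag{7}$$

whenever $v\ge v_0$, $0<\delta\le\delta_0$ and $0\le s\le1-\delta$.

Condition (16) of [9] has the exponent $(2+2\beta)/(1-2\beta)$ in place of $2$, so for any $\beta\in[0,\frac12)$ it implies (7). Here $\delta_0$ does not depend on $v$. This is how the condition is used in [9], where $v=n/k\to\infty$ with $\delta$ fixed, and how it is read in [10], Remark 1.

Convergence in probability is understood in outer probability where necessary.

THEOREM 2.1. *Assume* (2), (3), (6) *and* (7), *and let $0\le\beta<\frac12$ and $c>0$. There is a probability space carrying $W$ and, for each $n$, a copy of $(\xi_1,\ldots,\xi_n)$, on which*

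$$\sup_{0\le t\le1,\ x\ge c}x^\beta|w_n(t,x)-W(t,x)|\xrightarrow{P}0.\tag{8}$$

*The process $Z(t,x)=x^\beta W(t,x)$, with $Z(t,\infty)=0$, has continuous paths on the compact space $[0,1]\times[c,\infty]$.*

The next two results hold on any such space with $\beta\in(0,\frac12)$ and $c\in(0,1)$. This choice imposes no condition on the data, since the hypotheses involve neither $\beta$ nor $c$.

COROLLARY 2.2. *Under the conditions of Theorem* 2.1, *the process $V_n(t)=\zeta_{n-k,n}(t)k/n$ satisfies*

$$\sup_{0\le t\le1}\big|\sqrt k\,(V_n(t)-1)-W(t,1)\big|\xrightarrow{P}0.\tag{9}$$

To state the second-order condition, abbreviate $g=\gamma^-(t)$ and put

$$q_t(v)=\frac{a_t(v)}{U_t(v)},\qquad h_t(x)=\int_1^xy^{g-1}dy,\qquad R_t(v,x)=\frac{\log U_t(vx)-\log U_t(v)}{q_t(v)}-h_t(x).$$

We require functions $A_t$, eventually of constant sign and with $\sup_t|A_t(v)|\to0$, and numbers $\rho(t)\in[-\infty,0]$, such that, as $v\to\infty$,

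$$\frac{R_t(v,x)}{A_t(v)}\to H_t(x)=\int_1^xy^{g-1}\int_1^yu^{\rho(t)-1}\,du\,dy,\tag{10}$$

uniformly in $t$ and locally uniformly in $x>0$.

If $\rho(t)=-\infty$, the limit is $H_t=0$, and (10) forces no regularity on $A_t$. For these $t$ only, we understand $A_t$ to be chosen so that

$$|A_t(2v)|\le(1+o(1))\,|A_t(v)|\quad\text{uniformly in }t.\tag{11}$$

This holds for nonincreasing $|A_t|$, and in particular for the powers $v^{-M}$ used for this case in [9]. The example below shows that the theorem is false without some such convention. Where $\rho(t)$ is finite nothing is added, and $\rho$ need be neither continuous nor bounded.

THEOREM 2.3 (Einmahl and Lin). *Assume* (1)–(3), (6), (7) *and the second-order condition* (10), *with convention* (11) *where $\rho(t)=-\infty$. If*

$$\sqrt k\,\sup_t|A_t(n/k)|\to0,\tag{12}$$

$$\sqrt k\,\sup_t|q_t(n/k)-\gamma^+(t)|\to0,\tag{13}$$

*then*

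$$\sup_t\big|\sqrt k(\hat\gamma_n^+(t)-\gamma^+(t))-\gamma^+(t)\mathcal P(t)\big|\xrightarrow{P}0,\tag{14}$$

$$\sup_t\big|\sqrt k(\hat\gamma_n(t)-\gamma(t))-\Gamma(t)\big|\xrightarrow{P}0,\tag{15}$$

$$\sup_t\Big|\sqrt k\,\frac{\hat U_t(n/k)-U_t(n/k)}{a_t(n/k)}-\mathcal U(t)\Big|\xrightarrow{P}0,\tag{16}$$

$$\sup_t\Big|\sqrt k\Big(\frac{\hat a_t(n/k)}{a_t(n/k)}-1\Big)-\mathcal A(t)\Big|\xrightarrow{P}0,\tag{17}$$

*where $\mathcal U(t)=W(t,1)$ and*

$$\begin{aligned}
\mathcal P(t)&=\int_1^\infty W(t,x)x^{g-1}dx-\frac{W(t,1)}{1-g},\\
\mathcal Q(t)&=2\int_1^\infty W(t,x)h_t(x)x^{g-1}dx-\frac{2W(t,1)}{(1-g)(1-2g)},\\
\Gamma(t)&=\{\gamma^+(t)-2(1-g)^2(1-2g)\}\mathcal P(t)+\tfrac12(1-g)^2(1-2g)^2\mathcal Q(t),\\
\mathcal A(t)&=\gamma(t)W(t,1)+(3-4g)(1-g)\mathcal P(t)-\tfrac12(1-g)(1-2g)^2\mathcal Q(t).
\end{aligned}$$

In particular, the four normalized estimators converge weakly, jointly and in the supremum norm.

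EXAMPLE. We show that (11) cannot simply be omitted, even if $A_t$ decays faster than every power. The example is not used in the proofs. Let $v_j=2^{2^j}$, $B=\bigcup_{j\ge1}[v_j/j,jv_j]$ and

$$U(v)=v\exp\Big(\int_{[1,v]\setminus B}e^{-s}ds\Big).$$

Take constant paths $\xi_i(t)=U(\zeta_i)$, with $\zeta_i$ standard Pareto, and let $a_t=U$. Then $\gamma\equiv1$ and $q_t\equiv1$, and (1)–(3), (7) and (13) hold.

For $x\in[1/M,M]$ and large $v$ we have $|R_t(v,x)|\le e^{-v/M}$. Moreover, $R_t(v,x)=0$ if $v\in[v_j,2v_j]$ and $j\ge2M$. So (10) holds with $\rho\equiv-\infty$ if we set $A_t(v)=\exp(-v^4)$ on $\bigcup_j[v_j,2v_j]$ and $A_t(v)=\exp(-\sqrt v)$ elsewhere. Put $k=\lfloor n/v_j\rfloor$ for $\exp(v_j^2)\le n<\exp(v_j^4)=\exp(v_{j+1}^2)$. Then $n/k\in[v_j,2v_j]$, and (6) and (12) hold.

Now $\hat\gamma_n^+$ is the sum of the Hill estimator of the $\zeta_i$, which is $1+O_P(k^{-1/2})$, and the term

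$$\frac1k\sum_{i=0}^{k-1}\int_{[\zeta_{n-k,n},\,\zeta_{n-i,n}]\setminus B}e^{-s}ds.$$

By Chebyshev's inequality, with probability tending to one, $\zeta_{n-k,n}\le jv_j$ and at least $k/(3j)$ of the $\zeta_i$ exceed $2jv_j$. For large $j$ the displayed term is then at least $e^{-jv_j}/(4j)$. Since $k\ge\exp(v_j^2)/(2v_j)$, we get $\sqrt k(\hat\gamma_n^+-1)\to\infty$ in probability, and (14) fails.

**3. Proofs.** The letter $C$ denotes constants that may change from line to line. Besides the multivariate Lindeberg theorem we use two basic facts on weak convergence.

(a) Let $Z_n$ be processes with bounded paths on a compact metric space $(T,d)$. Suppose their finite-dimensional distributions converge and, for every $\varepsilon>0$,
$$\lim_{\delta\downarrow0}\limsup_{n\to\infty}P^*\Big\{\sup_{d(z,z')<\delta}|Z_n(z)-Z_n(z')|>\varepsilon\Big\}=0.$$
Then $Z_n$ converges weakly in $\ell^\infty(T)$ to a process $Z$ with continuous paths ([14], Theorems 1.5.4 and 1.5.7, Addendum 1.5.8).

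(b) In that case $Z$ and the samples underlying the $Z_n$ can be realized on one probability space so that $\sup_T|Z_n-Z|\to0$ in outer probability ([14], Theorem 1.10.4, Addendum 1.10.5).

For $u\ge v_0$ and $z=(t,x)\in S=[0,1]\times[1,2]$, define

$$G_{n,u}(z)=\sqrt{\frac un}\,\sum_{i=1}^n\Big(\mathbb 1_{\{\zeta_i(t)\ge ux\}}-\frac1{ux}\Big).$$

Put $d_j=2^{-2^j}$ for $j\ge0$.

LEMMA 3.1. *Under* (4) *and* (7) *there is a constant $C$ such that, for all $n\ge1$, $u\ge v_0$ and integers $m\ge0$,*

$$E^*\sup_{|z-z'|_\infty\le d_m}|G_{n,u}(z)-G_{n,u}(z')|\le C2^{-m/2}\quad\text{if }8^m\le n/u,\tag{18}$$

$$E^*\sup_{z\in S}|G_{n,u}(z)|\le C.\tag{19}$$

PROOF. For a square $Q=[s,s+\delta]\times[y,y+\delta]\subset S$ with $\delta\le\frac12$, let $D_Q$ be the set of $f\in C[0,1]$ for which the graph of $f/u$ meets $Q$. We claim that

$$uP\{\zeta_1\in D_Q\}\le C(\log(1/\delta))^{-2}.\tag{20}$$

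The event implies $\sup_{[s,s+\delta]}\zeta_1\ge u$, which has probability at most $C/u$ by (4). This settles the case $\delta>\delta_0$. For $\delta\le\delta_0$, together with (7), it bounds the part of the event where $\zeta_1\notin E_{s,\delta}$. On the remaining part, with $\varepsilon=K(\log(1/\delta))^{-3}$,

$$\frac{1-\varepsilon}{u(y+\delta)}\le\frac1{\zeta_1(s)}\le\frac{1+\varepsilon}{uy}.$$

Since $1/\zeta_1(s)$ is uniform, this has probability at most $(\delta+2\varepsilon)/u$. So (20) holds.

Write $\mathbb G\psi=\sqrt{u/n}\sum_i(\psi(\zeta_i)-E\psi(\zeta_1))$ and let $I_z$ be the indicator of $C_{t,ux}$, so that $G_{n,u}(z)=\mathbb GI_z$. A continuous graph that misses $Q$ passes entirely above or entirely below it. Hence $|I_z-I_{z'}|\le\mathbb 1_{D_Q}$ for $z,z'\in Q$.

Suppose $n/u\ge1$ and choose $J$ with $8^J\le n/u<8^{J+1}$. At level $j$, divide $S$ into closed squares of side $d_j$; these grids are nested. For $j<J$ let $\mathcal F_j$ consist of the differences $I_{z'}-I_z$, where $z'$ is the center of a square of level $j+1$ and $z$ the center of its parent. Let $\mathcal F_J$ consist of the $\mathbb 1_{D_Q}$ with $Q$ of level $J$. Then $\log(2|\mathcal F_j|)\le C2^j$, and by (20) every $\psi\in\mathcal F_j$ satisfies $|\psi|\le1$ and $uE\psi^2(\zeta_1)\le C4^{-j}$.

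The inequality $e^y\le1+y+y^2$ for $|y|\le1$ gives

$$Ee^{\pm\lambda\mathbb G\psi}\le\exp\big(\lambda^2uE\psi^2(\zeta_1)\big),\qquad 0<\lambda\le\sqrt{n/u}.$$

Apply Jensen's inequality, bound the maximum of the exponentials by their sum and take $\lambda=8^{j/2}$. This yields

$$E\max_{\psi\in\mathcal F_j}|\mathbb G\psi|\le\frac{\log(2|\mathcal F_j|)}{\lambda}+C\lambda4^{-j}\le C2^{-j/2},\qquad j\le J.\tag{21}$$

Let $z$ lie in a square $Q_m$ of level $m\le J$. Choose squares $Q_m\supset\cdots\supset Q_J\ni z$ of successive levels, with centers $z_m,\ldots,z_J$. From $|I_z-I_{z_J}|\le\mathbb 1_{D_{Q_J}}$ we get

$$|\mathbb G(I_z-I_{z_J})|\le\mathbb G\mathbb 1_{D_{Q_J}}+2\sqrt{nu}\,P\{\zeta_1\in D_{Q_J}\}.$$

The last term is at most $C\sqrt{n/u}\,4^{-J}\le C2^{-J/2}$. Telescoping along the centers,

$$|G_{n,u}(z)-G_{n,u}(z_m)|\le\sum_{j=m}^J\max_{\psi\in\mathcal F_j}|\mathbb G\psi|+C2^{-J/2}.$$

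The right-hand side does not depend on $z$, and by (21) its mean is at most $C2^{-m/2}$. Two points at distance at most $d_m$ lie in intersecting squares of level $m$, so (18) follows.

For $m=0$ there are four centers, and $G_{n,u}$ has variance at most $1$ at each. This proves (19) when $n/u\ge1$. When $n/u<1$, the left-hand side of (19) is at most $2\sqrt{nu}\,P\{\sup_t\zeta_1(t)\ge u\}\le C$, by (4). $\square$

PROOF OF THEOREM 2.1. Let $n$ be so large that $cn/k\ge v_0$. For $b\ge c$ we have the exact scaling relation

$$w_n(t,bx)=b^{-1/2}\,G_{n,bn/k}(t,x),\qquad(t,x)\in S.$$

Summing (19) over the blocks $[2^lb,2^{l+1}b]$ gives

$$E^*\sup_{t,\ x\ge b}x^\beta|w_n(t,x)|\le C\sum_{l\ge0}(2^lb)^{\beta-1/2}\le Cb^{\beta-1/2}.\tag{22}$$

Put $Z_n(t,x)=x^\beta w_n(t,x)$ and $Z_n(t,\infty)=0$, and give $[0,1]\times[c,\infty]$ the metric $|t-s|+|1/x-1/y|$. On each fixed block $[0,1]\times[2^lc,2^{l+1}c]$, the equicontinuity condition in (a) follows from (18) and (19), because there $n/u=k/(2^lc)\to\infty$. By (22), $Z_n$ is uniformly small outside a sufficiently large finite union of blocks. So the condition holds on the whole space.

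The summands of $w_n(t,x)$ are independent, centered and bounded by $k^{-1/2}$. By (5) and (6), the covariances of $w_n$ tend to those of $W$. The Lindeberg theorem gives convergence of the finite-dimensional distributions, and (a) and (b) complete the proof. $\square$

From now on, all order symbols are uniform in $t\in[0,1]$, and we often omit $t$. Note that $g$ is bounded and that

$$h(xy)=h(y)+y^gh(x),\qquad 0\le h(x)\le\log x\quad(x\ge1).$$

The first identity holds for all $x,y>0$.

PROOF OF COROLLARY 2.2. Write $V=V_n(t)$. Whether or not there are ties, $N_n(t,x)>1$ if and only if $x\le V$. By (8),

$$N_n(t,x)=1/x+k^{-1/2}\big(W(t,x)+o_P(1)\big)$$

uniformly in $x\ge c$. Taking $x=1\pm\varepsilon$ shows that $V=1+o_P(1)$. Taking $x=V$, and then letting $x\downarrow V$, gives the two inequalities that make up

$$1=1/V+k^{-1/2}\big(W(t,V)+o_P(1)\big).$$

The continuity of $W$ now yields (9). $\square$

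The next lemma is deterministic.

LEMMA 3.2. *Assume* (10), *with* (11) *where $\rho(t)=-\infty$, and let $0<\eta<1$. There are $C$ and $v_1$ such that, for all $t$, $v\ge v_1$ and $x\ge\frac12$,*

$$|R_t(v,x)|\le C|A_t(v)|x^\eta+C(1-x)^2\,\mathbb 1_{\{x<1\}}.$$

PROOF. For finite $\rho$, a change of variables gives

$$H(x)=(\log x)^2\int_0^1\!\!\int_0^rx^{gr+\rho p}\,dp\,dr.\tag{23}$$

The double integral is positive, nonincreasing in $x$ and equal to $\frac12$ at $x=1$. So, whatever the values of $\rho$, (10) implies $R(v,x)=O(|A(v)|)$ uniformly for $1\le x\le4$.

Put $\theta=q(2v)/q(v)$. Splitting $\log U(2vx)-\log U(v)$ at $2v$ gives the doubling identity

$$R(v,2x)-R(v,2)=(\theta-2^g)h(x)+\theta R(2v,x).\tag{24}$$

At $x=2$ it reads

$$(\theta-2^g)\big(h(2)+R(2v,2)\big)=R(v,4)-R(v,2)-2^gR(2v,2).$$

Since $h(2)$ is bounded away from zero, $\theta-2^g=O(|A(v)|+|A(2v)|)=o(1)$.

We next check that (11) also holds over the points where $\rho$ is finite. The functional $\Delta f=f(2)+2^gf(\frac12)$ vanishes on $h$, while $\Delta H\ge2^{g-1}(\log2)^2$ by (23). Also, by the definition of $H$,

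$$H(2x)-H(2)=2^{g+\rho}H(x)+2^gh(x)\int_1^2u^{\rho-1}du.$$

Applying $\Delta$ to (24) and using (10), we find

$$A(v)\big(2^{g+\rho}\Delta H+o(1)\big)=\theta A(2v)\big(\Delta H+o(1)\big).$$

Hence $A(2v)/A(v)=2^\rho+o(1)$, and (11) holds uniformly on $[0,1]$.

Consequently there are $C_0$ and $v_1$ such that, for $v\ge v_1$,

$$\sup_{1\le x\le2}|R(v,x)|\le C_0|A(v)|,\qquad|\theta-2^g|\le C_0|A(v)|,\qquad\theta|A(2v)|\le2^{\eta/2}|A(v)|.$$

Choose $C_1\ge C_0$ with $C_0/\eta+2^{\eta/2}C_1\le2^\eta C_1$. The bound $|R(v,x)|\le C_1|A(v)|x^\eta$, for all $v\ge v_1$, holds when $x\in[1,2]$. If it holds at some $x\ge1$, then (24) and $1+\log x\le x^\eta/\eta$ give

$$|R(v,2x)|\le\big(C_0(1+\log x)+2^{\eta/2}C_1x^\eta\big)|A(v)|\le C_1|A(v)|(2x)^\eta.$$

By induction it holds for all $x\ge1$.

Finally let $\frac12\le x<1$. If $\rho=-\infty$, the assertion is immediate from (10). Otherwise, note that (24) at $x=\frac12$ shows $R(v,\frac12)=o(1)$, so that $|A(v)|H(\frac12)\le1$ for large $v$. Then (10) and the monotonicity in (23) give

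$$|R(v,x)|\le|A(v)|(1+H(x))\le|A(v)|+(\log x/\log2)^2$$

for large $v$, which suffices. $\square$

PROOF OF THEOREM 2.3. Put $q=q_t(n/k)$, $V=V_n(t)$, $\eta=\beta/4$ and $Y_i=\zeta_{n-i,n}(t)/\zeta_{n-k,n}(t)\ge1$ for $0\le i\le k$. By (9) we may work on the event that $c\vee\frac12\le V\le2$ for all $t$. There, for large $n$, (2) gives $\xi_{n-i,n}(t)=U_t(VY_i\,n/k)$.

By (8), (9) and the uniform continuity of $Z$, we have, uniformly in $x\ge1$,

$$\sqrt k\Big(N_n(t,Vx)-\frac1x\Big)=w_n(t,Vx)+\frac{\sqrt k\,(V^{-1}-1)}{x}=W(t,x)-\frac{W(t,1)}x+o_P(1)x^{-\beta}.$$

Let $\phi(x)$ be $h(x)$, $h(x)^2$ or $x^{2\eta}-1$. Then $\phi(1)=0$ and $0\le\phi'(x)\le Cx^{\beta/2-1}$ for $x\ge1$, so we may integrate the last display against $\phi'$:

$$\begin{aligned}
\frac1k\sum_{i=0}^{k-1}\phi(Y_i)&=\int_1^\infty N_n(t,Vx)\phi'(x)\,dx\\
&=\int_1^\infty\frac{\phi'(x)}x\,dx+\frac1{\sqrt k}\int_1^\infty\Big(W(t,x)-\frac{W(t,1)}x\Big)\phi'(x)\,dx+o_P(k^{-1/2}).
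\end{aligned}\tag{25}$$

For $\phi=h$ the two integrals in the last line are $\mu_1=1/(1-g)$ and $\mathcal P$. For $\phi=h^2$ they are $\mu_2=2/((1-g)(1-2g))$ and $\mathcal Q$. The third choice shows that $k^{-1}\sum_{i<k}Y_i^{2\eta}=O_P(1)$.

By the definition of $R$,

$$\frac{\log\xi_{n-i,n}-\log\xi_{n-k,n}}{qV^g}=h(Y_i)+e_i,\qquad e_i=\frac{R(n/k,VY_i)-R(n/k,V)}{V^g}.$$

Since $(1-V)^2=O_P(1/k)$, Lemma 3.2 and (12) give $\max_{i<k}|e_i|Y_i^{-\eta}=o_P(k^{-1/2})$. As $h(Y_i)\le Y_i^\eta/\eta$, dropping the $e_i$ changes the averages of the first and second powers by at most $o_P(k^{-1/2})\,k^{-1}\sum_{i<k}Y_i^{2\eta}=o_P(k^{-1/2})$. So by (25), the quantities $m_r=M_n^{(r)}/(qV^g)^r$ satisfy

$$\sqrt k\,(m_1-\mu_1)=\mathcal P+o_P(1),\qquad\sqrt k\,(m_2-\mu_2)=\mathcal Q+o_P(1).\tag{26}$$

The four assertions now follow by Taylor expansion. The expansions are uniform in $t$, because $\gamma$ ranges over a compact set and $\mathcal P$, $\mathcal Q$ and $\mathcal U$ have bounded paths.

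For the Hill estimator, note that $g=0$ wherever $\gamma^+>0$, so $\gamma^+V^g=\gamma^+\mu_1=\gamma^+$. By (13) and (26),

$$\hat\gamma_n^+=qV^gm_1=\gamma^+m_1+o_P(k^{-1/2})=\gamma^++k^{-1/2}\big(\gamma^+\mathcal P+o_P(1)\big),$$

which is (14).

Next, $\hat\gamma_n^-=1-\frac12(1-m_1^2/m_2)^{-1}$. This function of $(m_1,m_2)$ is smooth near $(\mu_1,\mu_2)$ and equals $g$ there, because $1-\mu_1^2/\mu_2=1/(2(1-g))$. Differentiating, we obtain $\sqrt k(\hat\gamma_n^--g)=\mathcal M+o_P(1)$, where

$$\mathcal M=-2(1-g)^2(1-2g)\mathcal P+\tfrac12(1-g)^2(1-2g)^2\mathcal Q.$$

Since $\Gamma=\gamma^+\mathcal P+\mathcal M$, this gives (15).

For the location, put $L=h(V)+R(n/k,V)$, so that $\hat U_t(n/k)=U_t(n/k)e^{qL}$. By (9), (12) and Lemma 3.2, $\sqrt kL=\mathcal U+o_P(1)$. By (13), $q$ is bounded. Hence

$$\frac{\hat U_t(n/k)-U_t(n/k)}{a_t(n/k)}=\frac{e^{qL}-1}q=L+O_P(1/k),$$

which proves (16).

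Finally,

$$\frac{\hat a_t(n/k)}{a_t(n/k)}=e^{qL}\cdot V^g\cdot\frac{m_1}{\mu_1}\cdot\frac{1-\hat\gamma_n^-}{1-g}.$$

Each factor has the form $1+k^{-1/2}(X+o_P(1))$, with $X$ equal to $\gamma^+\mathcal U$, $g\,\mathcal U$, $(1-g)\mathcal P$ and $-\mathcal M/(1-g)$, respectively. These four terms add up to $\mathcal A$, and (17) follows. $\square$
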